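\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\spnewtheorem{Definition}{Definition}{\bfseries}{\normalfont}
\renewcommand{\paragraph}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\Case}[2]{\par\medskip\noindent\textit{\textbf{Case #1.} #2}\par\smallskip\noindent}
\newcommand{\eqs}{\approx}
\newcommand{\neqs}{\not\approx}
\newcommand{\deqs}{\mathrel{\dot\approx}}
\newcommand{\con}{\setminus}
\newcommand{\Calc}{PaRC}
\newcommand{\Calcp}{PaRC$'$}
\newcommand{\mgu}{\mathsf{mgu}}
\newcommand{\Sup}{\textsf{Sup}}
\newcommand{\EqRes}{\textsf{EqRes}}
\newcommand{\EqFac}{\textsf{EqFac}}
\newcommand{\satS}{\mathbb{S}}
\newcommand{\QED}{\hspace*{\fill}$\blacksquare$}

\begin{document}

\title{Completeness of Partial Redundancy\\ without Rewrite Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Completeness of Partial Redundancy without Rewrite Systems}
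\institute{}
\maketitle

\begin{abstract}
Hajdu, Kov\'acs and Voronkov introduced \Calc, a superposition calculus whose
clauses carry formulas describing redundant instances. We give a short,
self-contained proof of their completeness theorem, after a necessary
correction. The model is given by one recursive function on ground terms, so
the proof needs no rewrite systems, confluence, chains of interpretations or
traces. The correction is needed because the calculus as printed fails to
refute an unsatisfiable set of three ground clauses. We relax three of its
restrictions to their usual form and show that none of the three can be kept.
The theorem then holds for arbitrary clause sets, redundancy formulas and fair
saturations. For Horn clauses, the proof also applies to the unchanged
calculus.
\end{abstract}

\section{Introduction}\label{sec:intro}

A superposition prover may discard a clause once each of its ground instances
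follows from smaller ones~\cite{BG94,NR01}. \emph{Partial redundancy}, due to
Hajdu, Kov\'acs and Voronkov~\cite{HKV}, also exploits clauses for which only
some instances are known to be redundant. These instances are recorded in a
formula attached to the clause, and the calculus \Calc{} consults the formula
before making an inference. The main theorem of~\cite{HKV} states that a fair
saturation derives the empty clause exactly when its input is unsatisfiable.

The argument in~\cite{HKV}, like the standard one for superposition, builds an
increasing chain of rewrite systems. To use their union as a model, one needs
to know that it is convergent and that truth values fixed at one stage survive
all later stages. Further lemmas relate the clauses that appear during
saturation to those that persist.

Our proof is shorter for two reasons. First, the rewrite system serves only to
assign normal forms to terms, and \emph{we define these normal forms directly},
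by a three-line recursion. Having the same normal form is then a congruence by
construction, and no literal is ever evaluated in more than one
interpretation. Second, we take the least false clause among \emph{all}
instances that ever appear. This clause cannot be redundant, so no redundancy
formula ever covers it, and fairness applies to it directly.

Before the theorem can be proved, however, its calculus has to be
corrected.\footnote{All statements about~\cite{HKV} refer to its extended
version, arXiv:2505.22213.}

\paragraph{Motivating example.}
Let $a\succ b\succ c$ be constants, and take the unsatisfiable set
\[
  a\eqs b\lor a\eqs c,\qquad a\neqs b,\qquad a\neqs c.
\]
In~\cite[Fig.~1]{HKV}, conditions (3) and (5) of superposition allow a ground
clause $l\eqs r\lor C_1$ as left premise only if $l$ exceeds $r$ and
\emph{every term} of $C_1$. None of the three clauses qualifies. The only
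inference they can take part in is equality factoring, which yields
$a\eqs b\lor b\neqs c$. By induction, every derived clause contains
$b\neqs c$: the left premise of a superposition is a derived clause and passes
this literal on, and neither unary rule can remove it. Hence applying all
inferences breadth-first gives a fair saturation without the empty clause,
whatever the selection function. Theorem~1 of~\cite{HKV} is therefore false as
printed.\QED

\paragraph{Contributions.}
\begin{enumerate}
\item We correct three restrictions of \Calc{} (Section~\ref{sec:calculus}).
The notions of partial clause, redundancy, saturation and fairness stay as they
are (Section~\ref{sec:saturation}).
\item We prove the completeness theorem for the corrected calculus
(Section~\ref{sec:model}). The proof relies only on basic properties of
unifiers and orderings.
\item We show that each correction is necessary, and give a condition, met by
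all Horn sets, under which the printed theorem holds
(Section~\ref{sec:examples}).
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

Fix a signature $\Sigma$ of function symbols containing a constant, and let
$T(\Sigma)$ be the algebra of ground terms. \emph{Literals} have the form
$s\eqs t$ or $s\neqs t$, with unordered \emph{sides} $s$ and $t$; the notation
$s\deqs t$ covers both. \emph{Clauses} are finite multisets of literals, and
$\Box$ is the empty one. Unifiable terms $s,t$ have a most general unifier
$\sigma=\mgu(s,t)$: each of their unifiers has the form $\sigma\rho$.

Fix a \emph{simplification order} $\succ$, that is, a well-founded strict order
on terms that is total on ground terms, is preserved by contexts and
substitutions, and places each term above its proper subterms. Literals are
compared by the multiset extension, reading $s\eqs t$ as $\{s,t\}$ and
$s\neqs t$ as $\{s,s,t,t\}$. Clauses are compared as multisets of literals.
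These orders are preserved by substitutions and well-order the ground literals
and clauses. A ground clause decreases when a literal is replaced by zero or
more smaller ones, and in particular when a subterm is replaced by a smaller
term. For ground terms $l\succ r$ and a ground literal $K$, comparing the
greater side of $K$ with $l$ shows that
\begin{equation}\label{eq:order}
K\preceq(l\eqs r)\quad\text{iff}\quad
\left\{\begin{array}{l}
\text{both sides of $K$ are smaller than $l$, or}\\
\text{$K$ is $l\eqs r'$ with $r'\preceq r$.}
\end{array}\right.
\end{equation}

Finally, fix a \emph{selection function} with the standard property~\cite{HRSV}:
in each non-empty clause it selects some negative literal or all maximal
literals. If $L\theta$ is a greatest literal of a ground instance $C\theta$,
then $L$ is maximal in $C$. So for every non-empty ground instance $C\theta$,
the clause $C$ has a selected literal $L$ such that $L$ is negative or
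$L\theta$ is greatest in $C\theta$.

\section{The Corrected Calculus}\label{sec:calculus}

The definitions in this section and the next come from~\cite{HKV}, apart from
the three changes listed below. Expand $T(\Sigma)$ by arbitrary fixed
relations, including $\succ$ and syntactic equality.

\begin{Definition}[Partial Clause]
A \emph{redundancy formula} is a first-order formula over this structure. A
\emph{partial clause} $C\con R$ consists of a clause $C$ and a redundancy
formula $R$ with free variables among those of $C$. For a substitution
$\sigma$, the notation $\sigma\nvDash R$ means that $R\sigma$ has a false
ground instance, and $\sigma\vDash R$ means that it has none.\QED
\end{Definition}
For a term $l$, the formula $C\succ l$ says that some side of a literal of $C$
is greater than $l$, and $C\succeq l$ is analogous. For a \emph{literal} $L$,
the formula $C\succeq L$ says that $K\succeq L$ for some literal $K$ of $C$.
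All three are Boolean combinations of comparisons between terms, and hence are
redundancy formulas.

\begin{figure}[t]
\[
\begin{array}{l@{\ }c@{\qquad}l}
(\Sup) &
\dfrac{\underline{l\eqs r}\lor C_1\con R_1\qquad
       \underline{s[l']\deqs t}\lor C_2\con R_2}
      {(s[r]\deqs t\lor C_1\lor C_2)\sigma} &
\begin{array}{l}
(1)\ \sigma=\mgu(l,l')\\
(2)\ l'\text{ is not a variable}\\
(3)\ \sigma\nvDash r\succeq l\\
(4)\ \sigma\nvDash t\succeq s[l']\\
(5)\ \sigma\nvDash C_1\succeq(l\eqs r)\\
(6)\ \sigma\nvDash C_2\succeq(s[l']\eqs t),\\
\phantom{(6)}\ \text{if $\deqs$ is $\eqs$}\\
(7)\ \sigma\nvDash R_1\qquad (8)\ \sigma\nvDash R_2
\end{array}\\ \\
(\EqRes) &
\dfrac{\underline{s\neqs t}\lor C\con R}{C\sigma} &
\begin{array}{l}
(1)\ \sigma=\mgu(s,t)\\
(2)\ \sigma\nvDash R
\end{array}\\ \\
(\EqFac) &
\dfrac{\underline{s\eqs t}\lor s'\eqs t'\lor C\con R}
      {(s\eqs t\lor t\neqs t'\lor C)\sigma} &
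\begin{array}{l}
(1)\ \sigma=\mgu(s,s')\\
(2)\ \sigma\nvDash t\succeq s\\
(3)\ \sigma\nvDash t'\succ t\\
(4)\ \sigma\nvDash C\succ s\\
(5)\ \sigma\nvDash R
\end{array}
\end{array}
\]
\caption{The calculus \Calcp. Underlined literals must be selected, premises
are renamed apart, and conclusions carry the redundancy formula $\bot$.}
\label{fig:calculus}
\end{figure}

Figure~\ref{fig:calculus} shows the corrected calculus \Calcp. The printed
calculus \Calc{} differs from it in exactly three places:
\begin{itemize}
\item condition (5) of \Sup{} reads $\sigma\nvDash C_1\succeq l$;
\item condition (6) of \Sup{} reads $\sigma\nvDash C_2\succeq s[l']$;
\item \EqFac{} also requires $s'\eqs t'$ to be selected.
\end{itemize}
Our conditions (5) and (6) express the usual strict maximality of positive
literals~\cite{BG94}. The third difference seems to be a misprint, since the
proof in~\cite{HKV} applies \EqFac{} with one selected literal.

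\section{Saturation with \Calcp}\label{sec:saturation}

For a set $S$ of partial clauses, let $S^*$ consist of all ground instances
$C\theta$ with $(C\con R)\in S$. Let $S^\circledast$ consist of those for which
moreover $\theta\nvDash R$.

\begin{Definition}[Redundancy]
A ground clause is \emph{redundant} w.r.t.\ a set $M$ of ground clauses if it
follows from finitely many, possibly zero, smaller clauses of $M$.\QED
\end{Definition}

\begin{Definition}[Saturation]
A \emph{saturation} $\satS$ is a sequence $S_0,S_1,\ldots$ of sets of partial
clauses. All redundancy formulas in $S_0$ are $\bot$, and each $S_{i+1}$ arises
from $S_i$ by one of two steps:
\begin{enumerate}
\item an \emph{inference step} adds the conclusion of an inference from $S_i$;
\item a \emph{redundancy step} replaces some $C\con R$ by $C\con R\lor R'$,
where each ground instance $C\theta$ with $\theta\vDash R'$ is redundant
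w.r.t.\ $S_i^*$.
\end{enumerate}
A clause $C$ \emph{occurs} in $\satS$ if some $S_i$ contains some
$C\con R$.\QED
\end{Definition}

\begin{Definition}[Fairness]
A ground clause is \emph{persistent} if it lies in $S_i^\circledast$ for all
sufficiently large $i$. The saturation is \emph{fair} if the following holds
for every inference with premises $D_1\con R_1,\ldots,D_n\con R_n$ in some
$S_j$, unifier $\sigma$ and conclusion $D\sigma$: if there is a $\rho$ making
all $D_k\sigma\rho$ persistent, then some $S_i$ contains
$D\sigma\con\bot$.\footnote{The definition in~\cite{HKV} leaves implicit that
the premises come from the saturation. Dropping this requirement would only
strengthen the hypothesis of Theorem~\ref{thm:main}. It would also leave
$\{a\eqs b\}$ with no fair saturation, since $x\eqs y$ could serve as a
premise.}\QED
\end{Definition}

\begin{theorem}[Completeness]\label{thm:main}
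In a fair \Calcp{} saturation $S_0,S_1,\ldots$, some $S_i$ contains
$\Box\con\bot$ if and only if $S_0$ is unsatisfiable.
\end{theorem}

\section{Model Construction}\label{sec:model}

Fix a fair saturation $\satS$ and put $N=\bigcup_i S_i^*$. From now on,
\emph{redundant} means redundant w.r.t.\ $N$.

\begin{lemma}[Soundness]\label{lem:sound}
Every clause occurring in $\satS$ follows from $S_0$.
\end{lemma}
\begin{proof}
Redundancy steps add no clauses. \Sup{} replaces equals by equals unless
$C_1\sigma$ holds, and \EqRes{} removes a false literal. In \EqFac{}, the
literal $(s'\eqs t')\sigma$ implies $(s\eqs t\lor t\neqs t')\sigma$.\QED
\end{proof}

The next lemma is the only place where redundancy formulas and fairness are
used. By the \emph{ordering formulas} of a rule we mean those in conditions
(3)--(6) of \Sup{} and (2)--(4) of \EqFac.

\begin{lemma}[Lifting]\label{lem:lift}
Let $D_1,\ldots,D_n$ occur in $\satS$ and, renamed apart, match the premises of
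a rule with conclusion $D\sigma$, respecting selection and condition (2) of
\Sup. Suppose that a grounding substitution $\theta$ unifies the two terms in
condition (1) and falsifies the ordering formulas, and that no $D_k\theta$ is
redundant. Then $D\theta\in N$.
\end{lemma}
\begin{proof}
Clauses are never removed, so for all large $j$ and each $k$, the set $S_j$
contains some $D_k\con R_k$. Here $R_k$ is a disjunction of $\bot$ and formulas
added by redundancy steps. As $D_k\theta$ is not redundant, $\theta$ falsifies
every disjunct. Thus $\theta\nvDash R_k$, and $D_k\theta$ is persistent.

Write $\theta=\sigma\rho$, where $\sigma$ is the mgu in condition (1). Since
$\theta\nvDash R$ implies $\sigma\nvDash R$ for any $R$, all side conditions
hold. By fairness, $D\sigma$ occurs in $\satS$, and $D\theta$ is one of its
ground instances.\QED
\end{proof}

We now assign a ground term $\nu(l)$ to each ground term $l$, by recursion on
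$\succ$. Once $\nu(s)$ and $\nu(t)$ are defined, we call $s\eqs t$ \emph{true}
and $s\neqs t$ \emph{false} if $\nu(s)=\nu(t)$, and the other way round if not.

\begin{Definition}[Support]
Let $l\eqs r\lor D$, with $l\succ r$, be a non-redundant ground instance of a
clause occurring in $\satS$, where $l\eqs r$ comes from a selected literal.
This instance \emph{supports} the pair $(l,r)$ if each literal of $D$
\begin{enumerate}
\item[(a)] has both sides smaller than $l$ and is false, or
\item[(b)] is $l\eqs r'$ with $r'\prec r$ and $\nu(r')\neq\nu(r)$.\QED
\end{enumerate}
\end{Definition}
Either way, the literal is smaller than $l\eqs r$. The definition uses $\nu$
only below $l$. So for $l=f(l_1,\ldots,l_n)$, where $n\geq0$, we may put
$l^\circ=f(\nu(l_1),\ldots,\nu(l_n))$ and define $\nu(l)$ by the first
applicable line of
\begin{equation}\label{eq:nu}
\nu(l)=
\begin{cases}
\nu(l^\circ) & \text{if } l^\circ\prec l,\\
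\nu(r) & \text{if $r$ is the least term such that $(l,r)$ is supported,}\\
l & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:nu}
For all ground $l$ we have $\nu(l)\preceq l$ and $\nu(\nu(l))=\nu(l)$. The
relation $\nu(s)=\nu(t)$ is a congruence on $T(\Sigma)$.
\end{lemma}
\begin{proof}
Either $\nu(l)=l$, or $\nu(l)=\nu(u)$ for some $u\prec l$, so the first two
claims follow by induction. Consequently $l^\circ\preceq l$, and
$\nu(l)=\nu(l^\circ)$ always holds. Thus $\nu(f(l_1,\ldots,l_n))$ depends only
on $f$ and $\nu(l_1),\ldots,\nu(l_n)$.\QED
\end{proof}
Let $I$ be the quotient of $T(\Sigma)$ by this congruence. A ground literal
holds in $I$ exactly when it is true in the sense above.

\begin{lemma}\label{lem:main}
If $\Box\notin N$, then $I$ satisfies every clause of $N$.
\end{lemma}
\begin{proof}
Otherwise, let $B$ be the least false clause of $N$. It is not redundant, since
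$I$ satisfies all smaller clauses of $N$. Write $B=(L\lor C)\theta$, where
$L\lor C$ occurs in $\satS$, the literal $L$ is selected, and $L$ is negative
or $L\theta$ is greatest in $B$. Let $L$ be $s\deqs t$ with
$s\theta\succeq t\theta$. Then
\begin{equation}\label{eq:var}
\nu(x\theta)=x\theta\quad\text{for every variable $x$ of $L$,}
\end{equation}
since otherwise, by Lemma~\ref{lem:nu}, mapping $x$ to $\nu(x\theta)$ instead
would give a smaller false instance of $L\lor C$. In each case below,
Lemma~\ref{lem:lift} yields a false clause of $N$ smaller than $B$, which is a
contradiction.

\Case{1}{$s\theta=t\theta$.}
As $L\theta$ is false, $L$ is negative. \EqRes{} yields $C\theta$, which is
false and smaller than $B$.

\Case{2}{$s\theta\succ t\theta$, $L$ is positive, and $B$ does not support
$(s\theta,t\theta)$.}
Some literal of $C\theta$ satisfies neither (a) nor (b). It is false and at
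most $L\theta$, so by~\eqref{eq:order} we can write $C=s'\eqs t'\lor C'$ with
\[
s'\theta=s\theta,\qquad t'\theta\preceq t\theta,\qquad
\nu(t'\theta)=\nu(t\theta).
\]
Now $\theta$ falsifies $t\succeq s$ and $t'\succ t$, and by~\eqref{eq:order}
also $C'\succ s$. So \EqFac{} yields $(L\lor t\neqs t'\lor C')\theta$. The new
literal $t\theta\neqs t'\theta$ is false. It is smaller than the literal
$s\theta\eqs t'\theta$ that it replaces, as both its sides are smaller than
$s\theta$.

\Case{3}{$s\theta\succ t\theta$, and either $L$ is negative, or $L$ is positive
and $B$ supports $(s\theta,t\theta)$.}
We have $\nu(s\theta)\prec s\theta$. Indeed, for negative $L$ we have
$\nu(s\theta)=\nu(t\theta)\preceq t\theta$, and for positive $L$ one of the
first two lines of~\eqref{eq:nu} applies to $s\theta$.

Choose an innermost subterm $l'$ of $s$ with $\nu(l'\theta)\neq l'\theta$, and
put $l=l'\theta$. By~\eqref{eq:var}, $l'$ is not a variable, and since it is
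innermost, $l^\circ=l$. Hence $\nu(l)$ comes from the second line
of~\eqref{eq:nu}: we have $\nu(l)=\nu(r)$, where $r$ is least such that some
clause $l\eqs r\lor D$ supports $(l,r)$. By (a) and (b), $D$ is false.

Rename apart the clause of which $l\eqs r\lor D$ is an instance, extend
$\theta$ to give this instance, and superpose into $L\lor C$ at $l'$. The
ordering formulas (3) and (4) are false under $\theta$ because $l\succ r$ and
$s\theta\succ t\theta$. So are (5) and, for positive $L$, (6), because a
supported equation exceeds the other literals of its clause. Thus \Sup{} yields
\[
B'\ =\ (s\theta)[r]\deqs t\theta\ \lor\ D\ \lor\ C\theta .
\]
This clause is false, since $B$ and $D$ are false and $\nu(l)=\nu(r)$.

Its first literal is smaller than $L\theta$, and the literals of $D$ are
smaller than $l\eqs r$. So $B'\prec B$ follows once
$(l\eqs r)\preceq L\theta$. As $r\prec l\preceq s\theta$, this is clear unless
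$L$ is positive and $l=s\theta$. In that case $B$ supports $(l,t\theta)$, so
$r\preceq t\theta$ by the choice of $r$.\QED
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
If some $S_i$ contains $\Box\con\bot$, then $S_0$ is unsatisfiable by
Lemma~\ref{lem:sound}. If none does, then $\Box\notin N$, because every clause
enters the saturation with the formula $\bot$. By Lemma~\ref{lem:main}, $I$
satisfies $S_0^*$. Every element of $I$ is the value of a ground term, so $I$
is a model of $S_0$.\QED

\section{The Printed Calculus and Examples}\label{sec:examples}

The proof shows that clauses of one shape are the only obstacle to the theorem
as printed.

\begin{corollary}
The equivalence of Theorem~\ref{thm:main} holds for a fair \Calc{} saturation
if $N$ has no non-redundant clause $l\eqs r\lor l\eqs r'\lor D$ in which
$l\succ r\succ r'$ and $l\eqs r$ is greatest. In particular, it holds if all
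initial clauses are Horn.
\end{corollary}
\begin{proof}
Repeat Section~\ref{sec:model} for \Calc, choosing $L$ negative whenever a
negative literal is selected. Only the three stronger restrictions need to be
checked. By hypothesis, no supporting clause has a literal of type (b), so in
Case~3 the printed conditions (5) and (6) follow from (a). In Case~2 all
maximal literals are selected, and the hypothesis gives $t'\theta=t\theta$. So
$(s'\eqs t')\theta$ is greatest in $B$, and $s'\eqs t'$ is selected too.
Finally, the rules preserve the property of having at most one positive
literal.\QED
\end{proof}

In general, keeping any one of the three printed restrictions destroys
completeness, even if the other two are corrected. For condition (5), the
argument of Section~\ref{sec:intro} applies unchanged. For the other two, take
a Knuth--Bendix order with constant weights and $a\succ b\succ c$, and select
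exactly the maximal literals.

\begin{example}\label{ex:six}
Keep the printed condition (6), and start from the unsatisfiable set
\[
f(a)\eqs b\lor f(a)\eqs c,\qquad a\eqs c,\qquad f(c)\neqs b,\qquad f(c)\neqs c.
\]
The first clause cannot be a right premise of \Sup. The inferences from these
clauses give only $f(a)\eqs b\lor b\neqs c$ and $c\eqs c$, and the latter takes
part in no inference. By induction, all derived clauses other than $c\eqs c$
contain $b\neqs c$. Indeed, the unary rules keep this literal, a derived left
premise passes it on, and an initial left premise rewrites only $a$ or $f(a)$.
So applying all inferences never yields $\Box$.\QED
\end{example}

\begin{example}\label{ex:fac}
Require both literals of \EqFac{} to be selected, and start from the
unsatisfiable set
\[
\underline{b\eqs c},\qquad \underline{a\eqs b}\lor a\eqs c,\qquad
\underline{a\neqs b}\lor a\neqs c.
\]
The only inferences from these clauses are superpositions, with conclusions
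\[
c\eqs c,\qquad b\eqs b\lor a\eqs c\lor a\eqs c,\qquad
b\neqs b\lor a\eqs c\lor a\neqs c.
\]
Derive these three tautologies, attach $\top$ to each, and continue with
redundancy steps that add $\bot$. Only the initial clauses persist, so the
saturation is fair, but it does not contain $\Box$.\QED
\end{example}

The first two counterexamples also locate the faulty steps in the main lemma
of~\cite{HKV}. Its Subcase~4.1 takes the conclusion of \EqFac{} to be false,
whereas $a\eqs b\lor b\neqs c$ is true in the interpretation built for our
motivating example. Its Subcase~4.2 infers the printed condition (6) from
maximality of the literal, which fails for the first clause of
Example~\ref{ex:six}. Neither step concerns redundancy formulas.

\section{Related Work}

The least-counterexample method is due to Bachmair and Ganzinger~\cite{BG94},
and our proof is a simplification of it. Supporting clauses are their
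productive clauses, with the condition on the remaining literals spelled out in
terms of $\nu$. The roles of the three rules, and the use of irreducible
substitutions to avoid inferences at variables, are standard~\cite{BG94,NR01}.
Example~\ref{ex:fac} is of the kind long used to show that superposition with
tautology deletion needs equality factoring or a substitute. Recursion over
terms instead of clauses is taken from~\cite{HKV}. Letting a reducible
expression inherit its value from a smaller one goes back to the semantic-tree
proofs for paramodulation~\cite{Peterson,HR}. Socher-Ambrosius~\cite{Socher}
takes a different route to superposition, adapting an argument of Bezem.

The closest alternative to our proof is to reduce Theorem~\ref{thm:main} to the
completeness of ordinary superposition, whose modular proof is given
in~\cite{DTWBT} on top of the framework of~\cite{WTRB}. Written out, that route
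constructs a rewrite system, proves it terminating and confluent, and shows
that true clauses stay true and the side literals of productive clauses stay
false as the system grows. It then carries out a case analysis like that of
Lemma~\ref{lem:main}, and lifts the result through a ground calculus with its
own selection function and notion of redundant inference. Here the
rewriting and preservation arguments are replaced by Lemma~\ref{lem:nu}, and
the lifting by Lemma~\ref{lem:lift} and~\eqref{eq:var}. One can read $\nu$ as
innermost normalization by the pairs chosen in the second line
of~\eqref{eq:nu}. Confluence would say that other strategies give the same
result, which the proof never needs. Compared with~\cite{HKV}, we also dispense
with traces and with the lemmas that replace a clause by persistent ones.

\section{Conclusion}

With three restrictions relaxed to their usual form, the partial redundancy
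calculus is complete, and each relaxation is necessary. The proof consists of
one lifting lemma, one recursive definition and one case per inference rule.
Its only use of redundancy formulas is that they never cover a non-redundant
instance.

\end{document}
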